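# A short self-contained proof of the Cape–Tang–Priebe two-to-infinity bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stronger form of the Cape–Tang–Priebe theorem on the row-wise error of sample principal components. The proof uses the Gaussian moment generating function, Markov's inequality and Weyl's inequality. A single averaging lemma, applied twice, turns a scalar χ² estimate first into a row bound and then into a spectral bound. No matrix concentration theorem or subspace perturbation theorem is quoted. The incoherence hypothesis, a factor $r$, and three of the four error terms disappear. We also give short proofs of the same paper's decomposition, baseline bound and low-rank bound. In the last of these, the constant 14 becomes 4, which is optimal.

## 1. Results and previous work

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the spectral norm. The largest Euclidean row norm is $\|A\|_{2\to\infty}=\max_i|e_i^\top A|$, and the largest absolute row sum is $\|A\|_\infty$.

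A *polar factor* of a square matrix $H$ with singular value decomposition $W_1DW_2^\top$ is $W=W_1W_2^\top$. It satisfies $\|H-W\|=\|D-I\|$. *Weyl's inequality* says that adding a matrix $E$ changes each ordered singular value by at most $\|E\|$.

Let $Y_1,\dots,Y_n$ be independent $N(0,\Gamma)$ vectors in $\mathbb R^d$, and put
$$\hat\Gamma=\frac1n\sum_{k=1}^nY_kY_k^\top,\qquad E=\hat\Gamma-\Gamma .$$
Let $\sigma_1\ge\dots\ge\sigma_d$ be the eigenvalues of $\Gamma$. Fix $1\le r<d$ with $\delta:=\sigma_r-\sigma_{r+1}>0$. The columns of $U,\hat U\in\mathbb R^{d\times r}$ are orthonormal leading eigenvectors of $\Gamma$ and $\hat\Gamma$. The Procrustes alignment $W_U$ is a polar factor of $U^\top\hat U$. Finally, set
$$\mathfrak r=\frac{\operatorname{tr}\Gamma}{\sigma_1},\qquad L=\max\{\mathfrak r,\log d\},\qquad \nu=\max_i\sqrt{\Gamma_{ii}} .$$

Our main target is the theorem stated in the introduction of [1].

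**Theorem (Cape, Tang and Priebe [1, Theorem 1.1]).** *Assume that $L=o(n)$, $\sigma_1\le c_1\sigma_r$, $\delta\ge c_2\sigma_r$ and $\|U\|_{2\to\infty}\le c_3\sqrt{r/d}$. Then for large $n$, with probability at least $1-d^{-2}$,*
$$\|\hat U-UW_U\|_{2\to\infty}\le C\sqrt{\frac Ln}\left(\frac{\nu r}{\sqrt{\sigma_r}}+\frac{\sigma_{r+1}}{\sigma_r}\right)+C\,\frac Ln\left(\sqrt{\frac{\sigma_{r+1}}{\sigma_r}}+\sqrt{\frac rd}\right).\tag{1}$$

We prove the following non-asymptotic statement. It bounds each row in terms of the variance of its own coordinate.

**Theorem A.** *Let $p\ge\mathfrak r$ be an even integer, and suppose that $\eta:=\frac{\sigma_1}{\delta}\sqrt{p/n}\le\frac1{90}$. Then with probability at least $1-(d+1)e^{-p}$,*
$$|e_i^\top(\hat U-UW_U)|\le 220\,\eta\,\sqrt{\Gamma_{ii}/\sigma_r}\qquad\text{for all } i .$$

To deduce (1), take $p=2\lceil 2L\rceil$, so that $4L\le p\le 6L$. Then $\eta\le (c_1/c_2)\sqrt{6L/n}\to0$. Since $d\ge2$, the failure probability is at most $(d+1)d^{-4}\le d^{-2}$. Theorem A therefore gives
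$$\|\hat U-UW_U\|_{2\to\infty}\le 540\,\frac{c_1}{c_2}\sqrt{\frac Ln}\,\frac{\nu}{\sqrt{\sigma_r}} .\tag{2}$$
This is the first term of (1) without its factor $r$, and it needs no assumption on $\|U\|_{2\to\infty}$. In the spiked model of [1, Remark 1.2], it improves the rate $\sqrt{L/n}\sqrt{r^3/d}$ to $\sqrt{L/n}\sqrt{r/d}$.

### Previous proofs

The proof of (1) in [1] has the following ingredients:

- a five-term matrix decomposition and the perturbation bound derived from it;
- the Davis–Kahan theorem;
- an incoherence estimate for $\|I-UU^\top\|_\infty$;
- an entrywise argument with Orlicz norms and Bernstein's inequality;
- two applications of the Koltchinskii–Lounici bound for sample covariance matrices [2].

The last ingredient is the deep one, and was first proved by generic chaining. Van Handel [3] proved its in-expectation form by Gaussian comparison. Zhivotovskiy [4] proved the tail bound using the entropy variational principle and truncated Gaussian measures. The simplest complete route to (1) that I know in the literature is the argument of [1], with [4] in place of [2].

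Later row-wise results use further tools. Damle and Sun [5] sharpen the deterministic bound using the Newton–Kantorovich theorem and a two-to-infinity notion of spectral separation. Agterberg and Sulam [6] use higher-order perturbation expansions to obtain rates for sparse PCA under different hypotheses. I do not claim that the rate (2) is optimal in every regime.

### What is new

Section 2 replaces all the probabilistic machinery above, including the Koltchinskii–Lounici theorem, by one χ² estimate and one short lemma. The row estimate needs no separate argument, because it is the intermediate step in the proof of the spectral estimate. The perturbation step is a single equation, read once in spectral norm and once row by row.

Averaging over a Gaussian test vector is a classical device, used for example for $p$-summing operators on Hilbert space [7]. Here it plays the role that Gaussian smoothing plays in [4]. The resulting bound on $\|E\|$ is that of [2], and only the derivation differs. As in [1], we split $\hat U$ into its components along and orthogonal to $U$.

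Section 3 treats the deterministic Theorems 3.1, 3.7 and 4.2 of [1]. The new result there is the sharp form of Theorem 4.2.

## 2. Proof of Theorem A

The statement is invariant under scaling, so assume $\sigma_1=1$. Then $\operatorname{tr}\Gamma\le p$. Put
$$\varepsilon=\sqrt{p/n}=\eta\delta\le1,\qquad |a|_\Gamma=\sqrt{a^\top\Gamma a}.$$
For a random scalar, vector or matrix $M$, write $\|M\|_{L^p}=(\mathbb E\|M\|^p)^{1/p}$. We twice use the elementary inequality
$$x^q\le(q/e)^q\,e^x\qquad(x\ge0,\ q>0).\tag{3}$$

### Step 1: a scalar estimate

We claim that for fixed $a,b\in\mathbb R^d$,
$$\|a^\top Eb\|_{L^p}\le3\varepsilon\,|a|_\Gamma|b|_\Gamma .\tag{4}$$

Let $Z=\chi^2_n-n$. For $|t|\le\frac14$ we have $\mathbb Ee^{tZ}=e^{-nt}(1-2t)^{-n/2}\le e^{2nt^2}$. Hence $\mathbb Ee^{\varepsilon|Z|/4}\le2e^{p/8}$. Now (3), with $x=\varepsilon|Z|/4$ and $q=p$, gives
$$\|Z/n\|_{L^p}\le4\cdot2^{1/p}e^{-7/8}\,\varepsilon\le3\varepsilon .$$
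Since $a^\top Ea$ has the law of $|a|_\Gamma^2Z/n$, this proves (4) for $a=b$.

If $|a|_\Gamma=|b|_\Gamma=1$, then (4) follows from
$$4a^\top Eb=(a+b)^\top E(a+b)-(a-b)^\top E(a-b),\qquad |a+b|_\Gamma^2+|a-b|_\Gamma^2=4 .$$
The general case follows by homogeneity, since $|a|_\Gamma=0$ implies $Ea=0$ almost surely.

### Step 2: from scalars to rows to the spectral norm

**Lemma.** *Let $M$ be a random matrix with $d$ columns. If $\|Mb\|_{L^p}\le K|b|_\Gamma$ for every fixed $b$, then $\|M\|_{L^p}\le\sqrt{2e}\,K$.*

*Proof.* Let $g\sim N(0,I_d)$ be independent of $M$. If $v$ is a leading unit right singular vector of $M$, then $|Mg|\ge\|M\|\,|v^\top g|$. Given $M$, the variable $v^\top g$ is standard normal, with $p$-th moment $(p-1)!!$. Conditioning on $M$ for the first inequality and on $g$ for the second, we get
$$(p-1)!!\;\mathbb E\|M\|^p\le\mathbb E|Mg|^p\le K^p\,\mathbb E|g|_\Gamma^p .$$

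It remains to compare the two Gaussian moments. Concavity gives $\log(2j-1)\ge\frac12\int_{2j-2}^{2j}\log x\,dx$. Summing over $1\le j\le p/2$ yields $(p-1)!!\ge(p/e)^{p/2}$. Also, since $0\le\sigma_j\le1$,
$$\mathbb E\,e^{|g|_\Gamma^2/4}=\prod_j(1-\sigma_j/2)^{-1/2}\le e^{(\operatorname{tr}\Gamma)/2}\le e^{p/2}.$$
So (3), with $x=|g|_\Gamma^2/4$ and $q=p/2$, gives $\mathbb E|g|_\Gamma^p\le(2p)^{p/2}$. Therefore $\mathbb E\|M\|^p\le(2e)^{p/2}K^p$. ∎

By (4), the lemma applies to the row vector $M=a^\top E$. Its conclusion is exactly the hypothesis needed to apply it again to $M=E$. The two applications give
$$\|Ea\|_{L^p}\le3\sqrt{2e}\,\varepsilon\,|a|_\Gamma,\qquad \|E\|_{L^p}\le6e\,\varepsilon .$$

Let $Q=I-UU^\top$. The vectors $Qe_i$ are deterministic, and $|Qe_i|_\Gamma^2\le\Gamma_{ii}$ because $Q\Gamma Q\preceq\Gamma$. By Markov's inequality, a random variable exceeds $e$ times its $L^p$ norm with probability at most $e^{-p}$. Hence, with probability at least $1-(d+1)e^{-p}$,
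$$\|E\|\le45\varepsilon,\qquad |e_i^\top QE|\le20\varepsilon\sqrt{\Gamma_{ii}}\quad\text{for all } i.\tag{5}$$

### Step 3: the eigenvector equation

Assume (5). Then $\|E\|\le45\eta\delta\le\delta/2$. Let $\hat\Sigma$ be the diagonal matrix of the $r$ leading eigenvalues of $\hat\Gamma$. By Weyl's inequality, these eigenvalues are at least $m:=(\sigma_r+\sigma_{r+1})/2$.

Put $R=Q\hat U$ and $s=\|R\|\le1$. Multiply $\hat U\hat\Sigma=(E+\Gamma)\hat U$ by $Q$ and use $Q\Gamma=Q\Gamma Q$:
$$R\hat\Sigma=QE\hat U+Q\Gamma R.\tag{6}$$

Taking spectral norms in (6) gives $ms\le\|E\|+\sigma_{r+1}s$. Thus $s\le2\|E\|/\delta\le90\eta$.

Taking the $i$-th row of (6), and using (5) and $(Q\Gamma)^2\preceq\sigma_{r+1}\Gamma$, gives
$$m\,|e_i^\top R|\le\big(20\varepsilon+s\sqrt{\sigma_{r+1}}\big)\sqrt{\Gamma_{ii}} .$$
We have $m\ge\sqrt{\sigma_r\sigma_{r+1}}$. We also have $m\ge\sigma_r/2\ge\delta\sqrt{\sigma_r}/2$, because $\delta\le\sigma_r\le1$. Therefore
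$$|e_i^\top R|\le(40\eta+s)\sqrt{\Gamma_{ii}/\sigma_r}.$$

Finally, $H=U^\top\hat U$ satisfies $H^\top H=I-R^\top R$, so its singular values lie in $[\sqrt{1-s^2},1]$. Thus
$$\hat U-UW_U=R+U(H-W_U),\qquad\|H-W_U\|\le s^2.\tag{7}$$
Since $\sigma_rUU^\top\preceq\Gamma$, we have $|e_i^\top U|\le\sqrt{\Gamma_{ii}/\sigma_r}$. Consequently
$$|e_i^\top(\hat U-UW_U)|\le(40\eta+s+s^2)\sqrt{\Gamma_{ii}/\sigma_r}\le220\,\eta\sqrt{\Gamma_{ii}/\sigma_r}.\qquad∎$$

This completes the proof of Theorem A, and hence of (1).

**Remark.** The distribution of the data enters only through (4). The theorem therefore holds, with adjusted constants, for any centered distribution satisfying (4) with another constant in place of 3.

## 3. The deterministic theorems

Nothing in this section is needed for Theorem A.

### 3.1 The decomposition and the baseline bound

This subsection is a condensed form of the algebra in [1], included for completeness.

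Let $X$ and $\hat X=X+E$ be rectangular matrices with leading rank-$r$ singular factors $(U,\Sigma,V)$ and $(\hat U,\hat\Sigma,\hat V)$. Assume that $\hat\Sigma$ is invertible. Put $Q=I-UU^\top$ and $Q'=I-VV^\top$.

Theorem 3.1 of [1] states that for any $r\times r$ matrices $T_1,T_2$,
$$\hat U-UT_1=\big[QEVT_2+QE(\hat V-VT_2)+QXQ'\hat V\big]\hat\Sigma^{-1}+U(U^\top\hat U-T_1).$$

*Proof.* Since $QXV=0$, the bracket equals $Q\hat X\hat V=Q\hat U\hat\Sigma$. The right side is therefore $Q\hat U+UU^\top\hat U-UT_1=\hat U-UT_1$. Transposing $X$ and $E$ gives the version for $\hat V$. ∎

Theorem 3.7 of [1] states that if $\sigma_r(X)>\sigma_{r+1}(X)$ and $\sigma_r(X)\ge2\|E\|$, then
$$\|\hat U-UW_U\|_{2\to\infty}\le\frac{2\|QEVV^\top\|_{2\to\infty}+2s'\big(\|QEQ'\|_{2\to\infty}+\|QXQ'\|_{2\to\infty}\big)}{\sigma_r(X)}+s^2\|U\|_{2\to\infty}.$$
Here $s=\|Q\hat U\|$ and $s'=\|Q'\hat V\|$ are the two $\sin\Theta$ distances.

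*Proof.* Weyl's inequality gives $\|\hat\Sigma^{-1}\|\le2/\sigma_r(X)$. Take row norms in
$$Q\hat U=\big[(QEVV^\top)\hat V+(QEQ'+QXQ')\,Q'\hat V\big]\hat\Sigma^{-1}.$$
Then apply (7), which holds for any $U,\hat U$ with orthonormal columns. ∎

### 3.2 The low-rank bound, with the optimal constant

Let $X,E\in\mathbb R^{d\times d}$ be symmetric, where $X=U\Lambda U^\top$ has rank $r$ and nonzero eigenvalues $|\lambda_1|\ge\dots\ge|\lambda_r|$. Let $\hat\Lambda$ be the diagonal matrix of the $r$ eigenvalues of $X+E$ that are largest in absolute value. Let $\hat U$ hold corresponding orthonormal eigenvectors. Put $\tau=\|E\|_\infty/|\lambda_r|$.

Improving on Fan, Wang and Zhong [8], Theorem 4.2 of [1] states that if $\tau\le\frac14$, then some orthogonal $W$ satisfies
$$\|\hat U-UW\|_{2\to\infty}\le14\,\tau\,\|U\|_{2\to\infty}.$$
Pensky [9, eq. (15)] gives a bound of this form with constant 7 and $W=W_U$.

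The statement in [1] allows any orthogonal $W$. Choosing a different polar factor makes both the decomposition and the Davis–Kahan theorem unnecessary.

**Theorem B.** *If $\tau<\frac12$, then there is an orthogonal $W$ with*
$$\|\hat U-UW\|_{2\to\infty}\le\frac{2\tau}{1-2\tau}\,\|U\|_{2\to\infty}.$$
*For each $\tau\in(0,\frac12)$, no smaller factor is valid in all dimensions. In particular, the optimal constant in [1, Theorem 4.2] is 4.*

*Proof.* The eigenvector equation reads
$$\hat U=UM+F,\qquad M=\Lambda U^\top\hat U\hat\Lambda^{-1},\qquad F=E\hat U\hat\Lambda^{-1}.$$
Put $t=\tau/(1-\tau)<1$. Since $E$ is symmetric, $\|E\|\le\|E\|_\infty$, so Weyl's inequality gives $\|E\|_\infty\|\hat\Lambda^{-1}\|\le t$. Hence
$$\|F\|\le t,\qquad \|F\|_{2\to\infty}\le t\,\|\hat U\|_{2\to\infty}.$$

The singular values of $M$ are those of $UM=\hat U-F$, so they lie within $t$ of 1. A polar factor $W$ of $M$ therefore satisfies $\|M-W\|\le t$. Since $\hat U-UW=U(M-W)+F$, the error $\Delta=\|\hat U-UW\|_{2\to\infty}$ obeys
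$$\Delta\le t\|U\|_{2\to\infty}+t\|\hat U\|_{2\to\infty}\le2t\|U\|_{2\to\infty}+t\Delta .$$
The bound follows because $2t/(1-t)=2\tau/(1-2\tau)$.

*Sharpness.* Take $u=d^{-1/2}(1,\dots,1)^\top$, $X=uu^\top$ and $E=\tau(2e_1e_1^\top-I)$. Then $\lambda_1=1$ and $\|E\|_\infty=\tau$.

We have $X+E=B-\tau I$, where $B=uu^\top+2\tau e_1e_1^\top$ is positive semidefinite with largest eigenvalue $\mu\ge1$. Since $\mu-\tau>\tau$, the leading eigenvector $\hat u$ of $X+E$ satisfies $B\hat u=\mu\hat u$. Equivalently,
$$(\mu I-2\tau e_1e_1^\top)\hat u=(u^\top\hat u)\,u .$$
Thus $\hat u$ is proportional to $(b,1,\dots,1)^\top$, where $b=\mu/(\mu-2\tau)\in[1,(1-2\tau)^{-1}]$.

The second coordinate of the equation gives $\mu=(b+d-1)/d$, which tends to 1 as $d\to\infty$. Hence $\sqrt d\,|\hat u_1|\to(1-2\tau)^{-1}$. For either sign $W=\pm1$,
$$\frac{\|\hat u-uW\|_{2\to\infty}}{\|u\|_{2\to\infty}}\ge\sqrt d\,|\hat u_1|-1\longrightarrow\frac{2\tau}{1-2\tau}.$$
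Finally, $2\tau/(1-2\tau)\le4\tau$ for $\tau\le\frac14$, with equality at $\tau=\frac14$. ∎
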